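\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Approximation by compact families]{A short proof of the Gabrielov--Vorobjov
theorem on approximation by compact families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gabrielov and Vorobjov comparing the homotopy
and homology groups of an o-minimal set with those of its compact approximation.
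The same method proves their conjecture on the general definable case when the
approximating family is monotone in both parameters. An example shows that this
assumption cannot be dropped.
\end{abstract}
\maketitle

\section*{Introduction}

We consider the problem of replacing a set $S$, definable in an o-minimal structure over
the reals, by a compact set with the same homotopy type and a description of comparable
size. The problem arises because the classical methods of bounding Betti numbers work
for closed or open sets, while a Boolean formula may define a set which is neither.

Gabrielov and Vorobjov gave one solution in \cite{GV05}, and a more economical and more
general one in \cite{GV09}. In the latter, $S$ is approximated by the union $T$ of $m+1$
members of a two-parameter family of compact sets, taken at widely separated scales.
Their main theorem provides epimorphisms from the homotopy and homology groups of $T$ to
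those of $S$ in degrees up to $m$. For the family obtained by perturbing a Boolean
formula, these are isomorphisms in degrees below $m$, and $T$ is homotopy equivalent to
$S$ if $m\ge\dim S$. B\"urgisser, Cucker and Tonelli-Cueto \cite{BCT} deduced a
quantitative version and used it to compute homology. Mansfield and Vorobjov \cite{MV}
applied the theorem to sub-Pfaffian sets with a quantifier alternation.

The proof in \cite{GV09} compares both $S$ and $T$ with a combinatorial model, built from
a triangulation of the family whose faces are marked as hard or soft. The model is
analysed by repeated use of the nerve and Vietoris--Begle theorems, and is identified
with $T$ under a ``separability'' condition. The only other proof known to us, the
equivariant one of Basu and Rosenblum \cite{BR}, follows the same route. With the aim of
removing separability, Basu, Gabrielov and Vorobjov \cite{BGV} constructed special
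triangulations of families in dimension two.

In this paper we prove the whole theorem without a model, nerves or separability. The
proof rests on two observations. First, $T$ contains any prescribed compact definable
subset of $S$ of dimension at most $m$. This gives the epimorphisms. Second, adding one
more scale to $T$ is an $m$-connected inclusion. This reduces the rest of the theorem to
the case $m\ge\dim S$, where a straight-line homotopy suffices.

Two ideas are taken from \cite{GV09}: comparing interlaced sequences of parameters by
Hardt triviality (Lemma~5.11 there), and proving that $T$ is connected by means of a
curve (Lemma~1.9 there). No result of that paper is assumed. The retraction in
Section~\ref{sec:simp} is standard (cf.\ \cite{Dries}, Ch.~8). The second observation
is an analogue of the classical fact that the $m$-skeleton of a simplicial space is
$m$-connected in its realization.

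\subsection*{Notations}
Closures $\overline X$ and interiors $\Int X$ are taken in the ambient compact set $G$.
We write $H_k$ for singular homology with coefficients in a fixed Abelian group,
$\simeq$ for homotopy equivalence, $X^{(q)}$ for the $q$-skeleton of a complex $X$, and
$I$ for $[0,1]$. Statements of \cite{GV09} are numbered as in its arXiv version.

\section{Main result}\label{sec:main}

Throughout, \emph{definable} refers to a fixed o-minimal expansion of the real field.
We recall the setting of \cite{GV09}.

\begin{definition}\label{def:rep}
Let $\{S_\delta\}$ and $\{S_{\delta,\eps}\}$, where $\delta,\eps\in(0,1)$, be definable
families of compact subsets of a compact definable set $G$. They \emph{represent} a set
$S$ in $G$ if
\begin{itemize}
\item[(a)] the sets $S_\delta$ increase as $\delta\searrow0$, and their union is $S$;
\item[(b)] for each $\delta$, the sets $S_{\delta,\eps}$ decrease as $\eps\searrow0$, and
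their intersection is $S_\delta$;
\item[(c)] for each $\delta$, we have $S_\delta\subset\Int S_{\delta',\eps'}$ for all
sufficiently small $\delta'$ and all $\eps'$.
\end{itemize}
We call the representation \emph{monotone} if, in addition,
$S_{\delta',\eps}\subset S_{\delta,\eps}$ whenever $\delta'>\delta$.
\end{definition}

An arbitrary representation is referred to as the \emph{definable case}. In the
\emph{constructible case}, continuous definable functions $h_1,\dots,h_s$ on $\Real^n$
are given, and $S$ is a union of their \emph{sign sets}. A sign set $\sigma$ is a
non-empty set obtained by imposing on each $h_i$ one of the conditions $h_i>0$, $h_i<0$,
$h_i=0$. The set $G$ is either a closed ball containing $S$, or the one-point
compactification of $\Real^n$. For $\eps\ge0$, define $\sigma_{\delta,\eps}\subset G$ by
changing these conditions to $h_i\ge\delta$, $h_i\le-\delta$, $|h_i|\le\eps$
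respectively, and adding $|\x|^2\le1/\delta$ if $G$ is the compactification. Put
$$S_\delta:=\bigcup_{\sigma\subset S}\sigma_{\delta,0},\qquad
S_{\delta,\eps}:=\bigcup_{\sigma\subset S}\sigma_{\delta,\eps}.$$
This is a monotone representation. Continuity of the $h_i$ implies that, for every
compact $K\subset\sigma\subset S$,
\begin{equation}\label{eq:sign}
K\subset\Int\sigma_{\delta,\eps}\quad
\text{for all sufficiently small $\delta$ and all $\eps>0$.}
\end{equation}

\begin{definition}\label{def:ll}
A property holds \emph{for $t_0\ll\dots\ll t_\ell\ll1$} if there are definable functions
$f_k:(0,1)^{\ell-k}\to(0,1)$ such that it holds whenever
$0<t_k<f_k(t_{k+1},\dots,t_\ell)$ for all $k=0,\dots,\ell$.
\end{definition}

We use the following rules without further comment. Finitely many such properties hold
simultaneously. New parameters may be inserted anywhere in the chain. A parameter $t_k$
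on which the property does not depend may be deleted, by substituting $t_k=f_k/2$.
Finally, for a \emph{definable} property it suffices to choose $t_\ell,\dots,t_0$ in
turn, each one being any sufficiently small number given the previous choices. Indeed,
half the supremum of the admissible bounds for $t_k$ is then a definable function of
$t_{k+1},\dots,t_\ell$.

\begin{definition}\label{def:T}
For $m\ge0$ and parameters
\begin{equation}\label{eq:ed}
\eps_0\ll\delta_0\ll\eps_1\ll\delta_1\ll\dots\ll\eps_m\ll\delta_m\ll1,
\end{equation}
put $A_i:=S_{\delta_i,\eps_i}$ and $T:=A_0\cup\dots\cup A_m$. We call $T$ an
\emph{approximating set} with \emph{terms} $A_0,\dots,A_m$.
\end{definition}

\begin{theorem}[\cite{GV09}, Th.~1.10]\label{th:main}
Let $S$ be connected and $m\ge1$. For \eqref{eq:ed}, the set $T$ is connected, and there
is a continuous map $\psi:T\to S$ with the following properties.
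\begin{itemize}
\item[(i)] The induced homomorphisms $\psi_k:\pi_k(T)\to\pi_k(S)$ and
$\varphi_k:H_k(T)\to H_k(S)$ are epimorphisms for $1\le k\le m$. Hence
$\rank H_k(S)\le\rank H_k(T)$ for these $k$.
\item[(ii)] In the constructible case, $\psi_k$ and $\varphi_k$ are isomorphisms for
$1\le k\le m-1$, so the ranks are equal for these $k$. If, moreover, $m\ge\dim S$, then
$\psi$ is a homotopy equivalence.
\end{itemize}
\end{theorem}

The proof is organized as follows. In Section~\ref{sec:simp} we retract a neighbourhood
of $S$ onto a compact polyhedron $P\simeq S$. The map $\psi$ is the restriction of this
retraction to $T$. The two observations from the Introduction are
Lemmas~\ref{le:cover} and~\ref{le:add}, and Section~\ref{sec:proof} deduces the theorem
from them.

\begin{remark}
It is conjectured in \cite{GV09}, Remark~1.11, that (ii) extends to the definable case.
We return to this in Section~\ref{sec:mon}, which is not needed for
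Theorem~\ref{th:main}.
\end{remark}

\section{Topological background}

From o-minimal geometry \cite{Dries} we need cell decomposition (Ch.~3) and three further
facts.
\begin{itemize}
\item \emph{Frontier inequality} (Ch.~4, Th.~1.8). If $X\ne\emptyset$ is definable, then
$\dim(\overline X\setminus X)<\dim X$.
\item \emph{Triangulation} (Ch.~8, Th.~2.9). A compact definable set is definably
homeomorphic to a finite simplicial complex, in such a way that finitely many given
definable subsets become unions of open simplices.
\item \emph{Hardt triviality} (Ch.~9, Th.~1.2). The parameter space of a definable family
$\{X_t\}$ has a finite definable partition such that, over each part $\Omega$, there are
homeomorphisms $\theta_t:E\to X_t$ from a fixed set $E$, with $\theta_t(\x)$ continuous
on $E\times\Omega$.
\end{itemize}

The words ``by compactness'' refer to the following. If compact sets $K_\eps$ decrease to
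$K$ as $\eps\searrow0$, then their images under a continuous map decrease to the image of
$K$, and any open set containing $K$ contains $K_\eps$ for small $\eps$.

For $q\ge0$, a map is \emph{$q$-connected} if, for all base points, it is bijective on
$\pi_k$ for $0\le k<q$ and surjective on $\pi_q$. Every map is $(-1)$-connected. A
$q$-connected map of path-connected spaces is bijective on $H_k$ for $k<q$ and surjective
on $H_q$ (\cite{Spanier}, 7.5.9, and universal coefficients). We also need a standard
gluing fact.

\begin{lemma}\label{le:glue}
Let $X,Y$ be compact definable sets such that $X\cap Y\hookrightarrow X$ is
$q$-connected. Then $Y\hookrightarrow X\cup Y$ is $q$-connected. It is a homotopy
equivalence if also $\dim X\le q$.
\end{lemma}

\begin{proof}
Triangulate $X\cup Y$ with $X$ and $Y$ as subcomplexes. Cell by cell,
$(X\cap Y)\cup X^{(q)}$ deforms within $X$ into $X\cap Y$, keeping $X\cap Y$ fixed
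(\cite{Hatcher}, Lemma~4.6). Hence $Y\cup X^{(q)}$ deforms within $X\cup Y$ into $Y$,
keeping $Y$ fixed. The first claim follows by cellular approximation. If $\dim X\le q$,
this deformation retracts all of $X\cup Y$ onto $Y$.
\end{proof}

\section{Simplicial construction}\label{sec:simp}

Identify $G$ with a finite simplicial complex in which $S$ is a union of open simplices.
In the constructible case, require the same of every sign set $\sigma\subset S$. Let
$v_\Delta$ be the barycentre of an open simplex $\Delta$. In the coordinates of the
barycentric subdivision, a point of $G$ is written as $\x=\sum t_\Delta v_\Delta$. The
simplices with $t_\Delta>0$ form a flag, and $\x$ lies in the largest of them. Put
$$\lambda(\x):=\sum_{\Delta\subset S}t_\Delta,\qquad
N:=\{\lambda>0\},\qquad P:=\{\lambda=1\}.$$
Then $N$ is open, $P$ is a subcomplex of the subdivision, and $P\subset S\subset N$.
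Define a retraction $r:N\to P$ and a homotopy $F:N\times I\to N$ by
$$r(\x):=\frac1{\lambda(\x)}\sum_{\Delta\subset S}t_\Delta v_\Delta,\qquad
F(\x,\tau):=(1-\tau)\x+\tau r(\x).$$
Both maps are continuous and definable, and $F$ fixes the points of $P$.

\begin{lemma}\label{le:retract}
We have $F(\Delta\times I)\subset\Delta$ for every open simplex $\Delta\subset S$. In
particular, $P$ is a deformation retract of $S$.
\end{lemma}

\begin{proof}
Let $\x\in\Delta$. Along the segment from $\x$ to $r(\x)$ the coordinate $t_\Delta$ stays
positive, and zero coordinates stay zero. So $\Delta$ remains the largest simplex with a
positive coordinate.
\end{proof}

Since $S_{\delta_i}\subset N$, by compactness $T\subset N$ for \eqref{eq:ed}. We define
$\psi$ as the composition of $r|_T:T\to P$ with the homotopy equivalence
$P\hookrightarrow S$.

\section{Topological relations between approximating sets}\label{sec:rel}

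\begin{lemma}\label{le:cover}
Let $C\subset S$ be a compact definable set with $\dim C\le m$. Then
$C\subset\Int A_0\cup\dots\cup\Int A_m$ for \eqref{eq:ed}.
\end{lemma}

\begin{proof}
We use induction on $m$. Consider the compact definable set
$$Z:=\bigcap_\delta\overline{C\setminus S_\delta}.$$
The set $C$ is a countable union of closed sets $C\cap S_{1/\nu}$, and $C\setminus Z$ is
the union of their interiors relative to $C$. By Baire's theorem, $C\setminus Z$ is dense
in $C$. The frontier inequality, applied to $C\setminus Z$, gives $\dim Z<m$. In
particular, $Z=\emptyset$ if $m=0$.

Let $O:=\Int A_1\cup\dots\cup\Int A_m$, which is empty if $m=0$. By induction,
$Z\subset O$ for $\eps_1\ll\dots\ll\delta_m\ll1$. Fix these parameters. By compactness,
$C\setminus S_\delta\subset O$ for some $\delta$. By Definition~\ref{def:rep}(c),
$S_\delta\subset\Int A_0$ for all sufficiently small $\delta_0$ and all $\eps_0$.
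\end{proof}

The next lemma says that a parameter can be moved as long as it does not pass its
neighbours in the chain.

\begin{lemma}\label{le:move}
Let $X(t_0,\dots,t_\ell)$ be a definable family of subsets of $G$, increasing or
decreasing in $t_k$. Write $X_u$ for its member with $t_k=u$. Then for
$$t_0\ll\dots\ll t_{k-1}\ll a\ll b\ll t_{k+1}\ll\dots\ll t_\ell\ll1$$
the inclusion between $X_a$ and $X_b$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Refine the partition of $(0,1)^{\ell+1}$ given by Hardt triviality to a cell
decomposition, with the variables in the order $t_\ell,\dots,t_0$. Taking the lowest band
at each stage, we obtain a cell
$$\Omega=\{0<t_j<f_j(t_{j+1},\dots,t_\ell),\ j=0,\dots,\ell\},$$
with $f_j$ positive and continuous, over which the family is trivial. For parameters as
in the statement, the whole segment $a\le t_k\le b$ lies in $\Omega$. To see this, choose
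the parameters in turn, and note that for $j<k$ the function $f_j$ has a positive minimum
on the compact segment determined by the previous choices.

We thus have a continuous family of homeomorphisms $\theta_u:E\to X_u$, $u\in[a,b]$.
Suppose that $X_u$ increases with $u$, the other case being symmetric. Then all
$\theta_u$ take values in $X_b$, so $\theta_u\theta_a^{-1}$ is a homotopy from the
inclusion $X_a\hookrightarrow X_b$ to a homeomorphism.
\end{proof}

\begin{corollary}\label{cor:move}
Let the representation be monotone. Insert into \eqref{eq:ed} parameters
$\eps_i\ll\eps_i'\ll\delta_i'\ll\delta_i$, $i=0,\dots,m$, and let
$T':=\bigcup_iS_{\delta_i',\eps_i'}$. Then $T\subset T'$, and the inclusion is a homotopy
equivalence.
\end{corollary}

\begin{proof}
Replace the parameters by the primed ones one at a time, and apply Lemma~\ref{le:move} at
each step.
\end{proof}

\begin{lemma}\label{le:add}
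Let the representation be monotone and $m\ge1$. For \eqref{eq:ed}, the inclusion
$A_1\cup\dots\cup A_m\hookrightarrow T$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
Put $W_j:=A_0\cap\dots\cap A_j$ and $U_j:=A_{j+1}\cup\dots\cup A_m$. We prove, by
descending induction on $j$, that
\begin{equation}\label{eq:claim}
W_j\cap U_j\hookrightarrow W_j\quad\text{is $(m-j-1)$-connected.}
\end{equation}
The lemma follows from the case $j=0$ by Lemma~\ref{le:glue}.

For $j=m$ there is nothing to prove. Let $j<m$, and put
$$q:=m-j-2,\qquad Y:=W_j\cap U_j,\qquad Z:=W_j\cap U_{j+1}.$$
Then $Y=W_{j+1}\cup Z$ and $W_{j+1}\cap Z=W_{j+1}\cap U_{j+1}$. By the induction
hypothesis and Lemma~\ref{le:glue}, the inclusion $Z\hookrightarrow Y$ is $q$-connected.

Now move $\delta_j$ up to $\delta_{j+1}$, that is, put
$$W':=A_0\cap\dots\cap A_{j-1}\cap S_{\delta_{j+1},\eps_j},\qquad Z':=W'\cap U_{j+1}.$$
By monotonicity in both parameters, $S_{\delta_{j+1},\eps_j}\subset A_j\cap A_{j+1}$, and
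hence $W'\subset Y$. We obtain a diagram of inclusions
$$\begin{CD}
Z' @>>> W' @= W'\\
@V{\simeq}VV @VVV @VV{\simeq}V\\
Z @>>> Y @>>> W_j.
\end{CD}$$
The outer vertical arrows are homotopy equivalences by Lemma~\ref{le:move}, because
neither $Z$ nor $W_j$ involves $\eps_{j+1}$ or $\delta_{j+1}$.

By the left square, $W'\to Y$ is surjective on $\pi_k$ for $k\le q$. (If $q\ge0$, then
$Z'$ meets every component of $Y$, and we take base points in $Z'$.) By the right square,
$Y\to W_j$ is therefore injective on $\pi_k$ for $k\le q$, and it is surjective on
$\pi_k$ for all $k$. So it is $(q+1)$-connected, which is \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Definable case}
We first check that $T$ is connected. By Lemma~\ref{le:move}, there is a constant $c$
such that $S_c\hookrightarrow S_\delta$ is a homotopy equivalence for all small $\delta$.
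By the same lemma, each component of $A_i$ meets $S_{\delta_i,\eps}$ for all small
$\eps$. By compactness it meets $S_{\delta_i}$, and so it contains a component of $S_c$.
Choose a compact connected definable set $\Gamma\subset S$, of dimension at most $1$,
which meets each of the finitely many components of $S_c$. Then $\Gamma\subset T$ by
Lemma~\ref{le:cover}, and $\Gamma$ meets each component of each $A_i$. Hence $T$ is
connected.

By Lemma~\ref{le:cover}, also $P^{(m)}\subset T$. The restriction of $\psi$ to $P^{(m)}$
is the inclusion $P^{(m)}\hookrightarrow P\hookrightarrow S$, which is surjective on
$\pi_k$ and $H_k$ for $k\le m$. So $\psi$ is surjective on these groups too. This
proves~(i).

\subsection{Constructible case}
Suppose first that $m\ge\dim S$. Then $P\subset T$ by Lemma~\ref{le:cover}. Take $T'$ as
in Corollary~\ref{cor:move}. For a sign set $\sigma\subset S$, the compact set
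$F(\sigma_{\delta_i,0}\times I)$ lies in $\sigma$ by Lemma~\ref{le:retract}. By
\eqref{eq:sign}, it lies in $\Int\sigma_{\delta_i',\eps_i'}$ for small $\delta_i'$ and
any $\eps_i'$. By compactness, so does $F(\sigma_{\delta_i,\eps_i}\times I)$ for small
$\eps_i$. Therefore
$$F(T\times I)\subset T'.$$
Thus the maps $\mathrm{id}_T$ and $r:T\to P\subset T$ become homotopic after composition
with $T\hookrightarrow T'$. This inclusion is a homotopy equivalence, so the two maps are
homotopic in $T$. As $r$ is the identity on $P$, it follows that $r:T\to P$ is a homotopy
equivalence, and so is $\psi$.

Now let $m<\dim S$. Extend \eqref{eq:ed} to the left by $\dim S-m$ pairs of parameters,
and let $T^*\supset T$ be the resulting approximating set. Adding the new terms one at a
time, we see from Lemma~\ref{le:add} that $T\hookrightarrow T^*$ is $m$-connected. By the
previous paragraph, $r:T^*\to P$ is a homotopy equivalence. Hence $\psi$ is
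$m$-connected, so $\psi_k$ and $\varphi_k$ are isomorphisms for $k\le m-1$. This
proves~(ii). \qed

\section{Monotone representations}\label{sec:mon}

The method also determines what is true in the conjecture of \cite{GV09}. Monotonicity
is preserved by projections, so the following theorem applies, for example, to the
projections of sets given by Boolean formulae which are studied in \cite{GV09}, Section~6.

\begin{theorem}\label{th:mon}
The conclusions of Theorem~\ref{th:main}(ii) hold for every monotone representation.
\end{theorem}

We need a complement to Lemma~\ref{le:add}. Let $T^j:=\bigcup_{i\ne j}A_i$.

\begin{lemma}\label{le:face}
Let the representation be monotone and $m\ge1$. For \eqref{eq:ed}, every inclusion
$T^j\hookrightarrow T$ is $(m-1)$-connected, and it is a homotopy equivalence if
$m>\dim S$.
\end{lemma}

\begin{proof}
For $j\ge1$, both $T^{j-1}$ and $T^j$ contain the set
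$$S_{\delta_j,\eps_{j-1}}\cup\bigcup_{i\ne j-1,\,j}A_i,$$
and both inclusions are homotopy equivalences by Lemma~\ref{le:move}. So it suffices to
treat $j=0$, where the first claim is Lemma~\ref{le:add}.

Let $X_\eps$ stand for either $S_{\delta_0,\eps}$ or $S_{\delta_0,\eps}\cap T^0$, and let
$X_0:=\bigcap_\eps X_\eps$. By triangulation, $X_0$ is a deformation retract of an open
neighbourhood $O$ in $X_{\eps_0}$. For small $\eps$ we have
$$X_0\subset X_\eps\subset O\subset X_{\eps_0}.$$
The inclusions $X_0\hookrightarrow O$ and $X_\eps\hookrightarrow X_{\eps_0}$ are homotopy
equivalences, the second by Lemma~\ref{le:move}. Hence so is
$X_0\hookrightarrow X_{\eps_0}$.

It follows from this and \eqref{eq:claim} that
$S_{\delta_0}\cap T^0\hookrightarrow S_{\delta_0}$ is $(m-1)$-connected. If $m>\dim S$,
it is a homotopy equivalence by Lemma~\ref{le:glue}. Then so is
$A_0\cap T^0\hookrightarrow A_0$, and Lemma~\ref{le:glue}, with $q$ large, gives the same
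for $T^0\hookrightarrow T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mon}]
For each $i$, insert a block of $\dim S+1$ pairs of parameters between $\eps_i$ and
$\delta_i$. Let $T^*$ be the approximating set given by all the inserted pairs. Apply
Lemma~\ref{le:cover} to the $i$-th block and the compact set
$P\cup F(S_{\delta_i}\times I)\subset S$, and then choose $\eps_i$ by compactness. We get
$$P\cup F(T\times I)\subset T^*.$$
So $T\hookrightarrow T^*$ is homotopic to the composition of $r:T\to P$ with
$P\hookrightarrow T^*$. The homotopy fixes a base point chosen in $P^{(0)}\subset T$.

Selecting one pair from each block gives a set $T'$ with $T\subset T'\subset T^*$. By
Corollary~\ref{cor:move} and Lemma~\ref{le:face}, the inclusion $T\hookrightarrow T^*$ is
$m$-connected, and is a homotopy equivalence if $m\ge\dim S$. Therefore $\psi$ is
injective on $\pi_k$ for $k\le m-1$. Together with Theorem~\ref{th:main}(i), this shows
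that $\psi$ is $m$-connected. If $m\ge\dim S$, then $r:T\to P$ is injective on all
$\pi_k$, and it is surjective on them because $P\subset T$. It is then a homotopy
equivalence by Whitehead's theorem (\cite{Hatcher}, Th.~4.5).
\end{proof}

Conditions (a)--(c) alone do not suffice.

\begin{example}\label{ex}
In $G=[0,1]^2$ put
$$S_\delta:=[\delta,1]\times(\{0\}\cup[\delta,1]),\qquad
S_{\delta,\eps}:=S_\delta\cup\bigl((\{\delta\}\cup[2\delta,1])\times[0,\eps]\bigr).$$
These families represent the contractible set $S=(0,1]\times[0,1]$, with (c) holding for
$\delta'<\delta/2$. For $m\ge1$ and \eqref{eq:ed}, consider the open rectangle
$$Q:=(\delta_1,2\delta_1)\times(\eps_0,\delta_0).$$
Its horizontal sides lie in $A_0$ and its vertical sides lie in $A_1$. It meets neither
of these sets, and it misses $A_i$ for $i\ge2$ because $\delta_i>2\delta_1$. So the
circle $\partial Q$ is a retract of $T$, and $\pi_1(T)\ne0$. The conclusions of
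Theorem~\ref{th:main}(ii) therefore fail for every $m\ge2$.
\end{example}

\begin{remark}
In Example~\ref{ex} the set $G$ is two-dimensional, and $\{S_\delta\}$ comes from the
sign sets of the coordinate functions. Thus the extensions of Theorem~\ref{th:main}(ii)
to separable families and to dimension two, as summarized in the introduction to
\cite{BGV}, also need an assumption such as monotonicity. With that assumption, both are
special cases of Theorem~\ref{th:mon}.
\end{remark}

\end{document}
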